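\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of supersaturation for odd linear cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C^r_{2\ell+1}$ be the $r$-uniform linear cycle with $2\ell+1$ edges, where $r\ge3$ and $\ell\ge2$. Deng, Han, Nie and Spiro proved that an $n$-vertex $r$-graph with $pn^r\ge n^{r-1}(\log n)^C$ edges has at least $n^{(r-1)(2\ell+1)-o(1)}p^{2\ell+1+\sigma}$ copies of $C^r_{2\ell+1}$, where $\sigma=\frac{4\ell-1}{(r-1)(2\ell+1)-3}$. We give a short, self-contained proof based on a greedy deletion and a trace inequality. It yields $\sigma=\frac1{r-2}$, which equals their value for $r=3$ and is smaller for $r\ge4$. By a separate entropy argument we then reach $\sigma=\frac1{(r-1)\ell-1}$, which is best possible if dense hypergraphs of high girth exist.
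\end{abstract}

\section{Introduction}

For an $r$-uniform hypergraph (or $r$-graph) $F$, the Tur\'an number $\ex(n,F)$ is the largest number of edges that an $n$-vertex $r$-graph can have without containing $F$. The \emph{supersaturation problem}, which goes back to Erd\H{o}s and Simonovits~\cite{ES}, asks how many copies of $F$ are forced once this number is exceeded.

When $F$ is $r$-partite, the problem is tied to inequalities between homomorphism densities. Write $t_F(H)$ for the probability that a uniformly random map $V(F)\to V(H)$ is a homomorphism, that is, sends every edge onto an edge. Write $K_r^r$ for a single edge. Random hypergraphs suggest the inequality $t_F(H)\ge t_{K_r^r}(H)^{e(F)}$, but Sidorenko~\cite{Sid} showed that it can fail. Nie and Spiro~\cite{NS} measured the failure as follows.

\begin{definition}
The \emph{Sidorenko gap} $s(F)$ of an $r$-partite $r$-graph $F$ is the supremum of all $s$ such that $t_F(H)=t_{K_r^r}(H)^{e(F)+s}>0$ for some $r$-graph $H$.
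\end{definition}

The \emph{linear cycle} $C^r_k$ arises from the graph cycle of length $k$ by adding $r-2$ new vertices to each edge, with no new vertex used twice. It has $(r-1)k$ vertices. Even linear cycles have gap $0$, and $s(C_3^r)=\frac1{r-2}$; see~\cite{NS}, and~\cite{FSSSZ} for $C_3^3$. For longer odd cycles, Deng, Han, Nie and Spiro proved the following.

\begin{theorem}[\cite{DHNS}]\label{thm:DHNS}
Let $r\ge3$, $\ell\ge2$ and $\sigma=\frac{4\ell-1}{(r-1)(2\ell+1)-3}$. There is a constant $C$ such that every $n$-vertex $r$-graph $G$ with $e(G)\ge n^{r-1}(\log n)^C$ has at least
\[
n^{(r-1)(2\ell+1)-o(1)}\left(\frac{e(G)}{n^r}\right)^{2\ell+1+\sigma}
\]
copies of $C^r_{2\ell+1}$. Moreover, $s(C^r_{2\ell+1})\le\sigma$.
\end{theorem}

Their proof has two stages. The first passes to an $r$-partite subgraph, regularizes all $\binom r2$ types of codegree, locates a dense pair of parts, and applies Simonovits's supersaturation theorem for even cycles (see~\cite{MoSa}). The second is an induction on $r$, which uses a codegree dichotomy lemma and a greedy embedding algorithm.

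Our main purpose is to give a proof that needs none of these steps. It uses nothing beyond the spectral theorem for symmetric matrices, treats all $r$ at once, and gives a slightly stronger statement.

\begin{theorem}\label{thm:main}
Let $r\ge3$ and let $k\ge3$ be odd. If $G$ is an $r$-graph with $n\ge r$ vertices and $qn^r\log n$ edges, where $qn\ge rk^2$, then $G$ has at least
\[
\frac{1}{k\,2^{k+2}}\;n^{(r-1)k}\,q^{\,k+\frac1{r-2}}
\]
copies of $C^r_k$. Moreover, $s(C^r_k)\le\frac1{r-2}$.
\end{theorem}

Theorem~\ref{thm:DHNS} follows, with $k=2\ell+1$ and $C=2$. Indeed, its hypothesis then gives $qn\ge\log n\ge rk^2$ for large $n$. Also $q=n^{-o(1)}e(G)/n^r$ and $e(G)/n^r\le1$. Finally $\frac1{r-2}\le\sigma$, because
\[
(4\ell-1)(r-2)-\big((r-1)(2\ell+1)-3\big)=2(\ell-1)(r-3)\ge0 .
\]

It is conjectured in~\cite{DHNS} that $s(C^r_{2\ell+1})=\frac1{(r-1)\ell-1}$. The lower bound is proved there on the assumption that there are $n$-vertex $r$-graphs of Berge girth $2\ell+2$ with $n^{1+1/\ell-o(1)}$ edges. Our second result gives the upper bound unconditionally. It is not needed for Theorem~\ref{thm:DHNS} or Theorem~\ref{thm:main}.

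\begin{theorem}\label{thm:sharp}
Let $r\ge3$, $\ell\ge2$ and $k=2\ell+1$. There is $c>0$ such that the following holds for large $n$. If $G$ is an $r$-graph with $n$ vertices and $qn^r\log n$ edges, where $qn\ge\log n$, then $G$ has at least
\[
c\,n^{(r-1)k}\,q^{\,k+\frac1{(r-1)\ell-1}}
\]
copies of $C^r_k$. Moreover, $s(C^r_k)\le\frac1{(r-1)\ell-1}$.
\end{theorem}

\subsection{Notation}

Logarithms are to base $2$. The \emph{codegree} $d_H(x,y)$ of two distinct vertices is the number of edges of $H$ containing both. The \emph{shadow} $\partial H$ is the graph on $V(H)$ formed by the pairs of positive codegree. We write $\one$ for the all-ones vector and $\one_x$ for the indicator vector of a vertex $x$.

\subsection{Related work}

The plan of finding cycles in the shadow and then expanding them is taken from Mubayi and Yepremyan~\cite{MY} and from~\cite{DHNS}. Two further ideas come from~\cite{DHNS}: an even cycle can be made odd by a detour through a triangle, and a pair of codegree $D$ offers at least $D^{1/(r-2)}$ detours. Deleting sets of small codegree is a standard device (see~\cite{KMV}), as is counting cycles by discarding degenerate closed walks (see~\cite{Jan}). We pass from copies to the gap by tensor powers, as in~\cite{CLS,NS,DHNS}. The saving in our proof comes from applying the trace method to the odd cycle itself, in a single shadow graph that the deletion process selects.

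Theorem~\ref{thm:sharp} uses the entropy method of gluing conditionally independent samples~\cite{KR,Sze}. For $\ell=2$, the configuration we sample is the one that Mubayi and Solymosi~\cite{MuSo} used to count pentagons in linear triple systems. They also treat longer odd cycles in the shadow. See~\cite{GHIM} for an independent pentagon count and~\cite{ZGLHMH} for recent progress on that problem. Lee~\cite{Lee} bounds the Sidorenko gap for other families of hypergraphs.

\section{Proof}

We first find a subgraph in which the minimum positive codegree $D$ and the average shadow degree $d$ have a large product. We then count odd cycles in its shadow and expand each of them greedily.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:peel}
Let $G$ be an $r$-graph with $n$ vertices and $qn^r\log n>0$ edges. There are a spanning subgraph $H$ and an integer $D\ge1$ such that every pair in $\partial H$ has codegree at least $D$ in $H$, and the average degree $d$ of $\partial H$ satisfies $dD\ge qn^{r-1}$.
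\end{lemma}

\begin{proof}
While edges remain, choose a pair of smallest positive codegree and delete all edges containing it. No pair is chosen twice, so there are $N\le\binom n2$ steps. Number them backwards, with the last step as step $1$. Let $H_i$ be the hypergraph just before step $i$, and let $D_i$ be the number of edges deleted in that step. Then $D_i$ is the smallest positive codegree in $H_i$, and $\partial H_i$ contains the $i$ pairs chosen in steps $i,\dots,1$.

Since $\sum_iD_i=e(G)$ and $\sum_{i\le N}1/i\le1+\log N\le2\log n$, some $i$ has $iD_i\ge e(G)/(2\log n)$. Take $H=H_i$ and $D=D_i$. Then $dD\ge 2iD_i/n\ge qn^{r-1}$.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $k\ge3$ be odd. Let $\Gamma$ be an $n$-vertex graph of average degree $d$ in which every edge lies in at least $\tau$ triangles. If $\tau d\ge k^2n$, then $\Gamma$ has at least $\tau d^{k-1}/(4k)$ cycles of length $k$.
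\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix, and let $\lambda=\|A\|$ be the largest absolute value of an eigenvalue. Then $\lambda\ge\langle\one,A\one\rangle/n=d$. The triangle condition says that $A^2\ge\tau A$ entrywise. As $k-1$ is even, the number of closed walks of length $k$ is
\[
\tr A^k\ge\tau\tr A^{k-1}\ge\tau\lambda^{k-1}.
\]

Now fix two of the $k$ positions, $j$ steps apart, and count the closed walks having the same vertex in both. There are none unless $2\le j\le k-2$. For every $i\ge2$ we have $(A^i)_{xx}=\langle A\one_x,A^{i-2}A\one_x\rangle\le\lambda^{i-2}\deg(x)$, so the count is
\[
\sum_x(A^j)_{xx}(A^{k-j})_{xx}\le\lambda^{k-4}\sum_x\deg(x)^2=\lambda^{k-4}\|A\one\|^2\le n\lambda^{k-2}.
\]
Hence at most $\frac12k^2n\lambda^{k-2}\le\frac12\tau\lambda^{k-1}$ closed walks repeat a vertex. At least $\frac12\tau d^{k-1}$ closed walks remain, and each cycle accounts for $2k$ of them.
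\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $H$, $D$ and $d$ from Lemma~\ref{lem:peel}, and put $\tau=D^{1/(r-2)}$. An edge of $H$ containing a pair $xy$ consists of $x$, $y$ and $r-2$ of their common neighbours in $\partial H$. So every edge of $\partial H$ lies in at least $\tau$ triangles. From $d\le n$ and $\tau\le n$ we get
\begin{equation}\label{eq:basic}
D\ge qn^{r-2},\qquad \tau\ge\frac{D}{n^{r-3}},\qquad \tau d\ge\frac{dD}{n^{r-3}}\ge qn^2 .
\end{equation}
In particular $\tau d\ge k^2n$, so $\partial H$ has at least $\tau d^{k-1}/(4k)$ cycles of length $k$ by Lemma~\ref{lem:trace}.

Expand such a cycle one pair at a time. For each pair, choose an edge of $H$ that contains it and avoids all other vertices of the cycle and of the edges already chosen. Fewer than $rk$ vertices must be avoided, and each of them rules out at most $n^{r-3}$ edges. Since $rkn^{r-3}\le qn^{r-2}/2\le D/2$, there are always at least $D/2$ choices. The resulting copy of $C^r_k$ determines the cycle, through its vertices of degree two, and it determines all the choices. So the number of copies is at least
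\[
\frac{\tau d^{k-1}}{4k}\Big(\frac D2\Big)^k
=\frac{(dD)^{k-1}D^{\frac{r-1}{r-2}}}{k\,2^{k+2}}
\ge\frac{(qn^{r-1})^{k-1}(qn^{r-2})^{\frac{r-1}{r-2}}}{k\,2^{k+2}}
=\frac{n^{(r-1)k}q^{\,k+\frac1{r-2}}}{k\,2^{k+2}}.
\]

For the gap, write $F=C^r_k$ and let $J$ be an $r$-graph with $\alpha=t_{K_r^r}(J)>0$; note that $\alpha<1$. Replacing every vertex by the same number of clones changes no homomorphism density, so we may assume that $J$ has $m\ge2/\alpha$ vertices. Let $G$ be the $r$-graph on $V(J)^N$ whose edges are the $r$-sets that project onto an edge of $J$ in every coordinate. A map into $G$ is a homomorphism exactly when all its coordinates are. Hence
\[
t_F(G)=t_F(J)^N,\qquad n=m^N,\qquad q=\frac{\alpha^N}{r!\,N\log m}.
\]
Here $qn$ grows exponentially in $N$. So for large $N$ the count above applies, and gives $t_F(J)^N\ge q^{k+1/(r-2)}/(k2^{k+2})$. Taking $N$th roots and letting $N\to\infty$ yields $t_F(J)\ge\alpha^{k+1/(r-2)}$. Thus $s(F)\le\frac1{r-2}$.
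\end{proof}

This completes the proof of Theorem~\ref{thm:DHNS} as well.

\subsection{Proof of Theorem~\ref{thm:sharp}}

We keep Lemma~\ref{lem:peel}, and replace the trace estimate by a random homomorphism that has large entropy and is almost always injective. We write $\Ent$ for Shannon entropy. We use the chain rule, the fact that conditioning does not increase entropy, and the bound $\Ent(X)\le\log|\operatorname{supp}X|$; see~\cite{CT}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $F=C^r_k$ and $v=(r-1)k$. Take $H,D,d,\tau$ as in the previous proof, and put $\rho=n^{r-3}/D$. By~\eqref{eq:basic},
\begin{equation}\label{eq:rho}
\frac1\tau\le\rho\le\frac1{qn},\qquad\frac{n\rho}{d}\le\frac1{qn}.
\end{equation}
To \emph{complete} a pair of $\partial H$ is to choose a uniformly random edge of $H$ containing it, and to list the other $r-2$ vertices of that edge in uniformly random order. Any given vertex appears in this list with probability at most $\rho$.

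Let $(X_1,X_2)$ be uniform among the $nd$ ordered edges of $\partial H$, and complete it to $(X_1,\dots,X_r)$. Write $h_1=\Ent(X_1)$, $h_{13}=\Ent(X_1,X_3)$ and so on, and let $h=\Ent(X_1,\dots,X_r)$. The distribution is symmetric in $X_1,X_2$ and also in $X_3,\dots,X_r$, and $h-h_{12}\ge\log D$. The pair $(X_1,X_3)$ is an ordered edge of $\partial H$. Therefore
\begin{equation}\label{eq:h}
h_{13}=h_{23}\le h_{12}=\log(nd),\qquad h\ge\log(qn^r),\qquad h_{123}-h_{12}\ge\frac{h-h_{12}}{r-2}\ge\log\tau .
\end{equation}

Let $W_0,\dots,W_{\ell-1}$ be a simple random walk on $\partial H$, with $W_0$ distributed as $X_1$. Given this walk, let $(W_\ell,Y)$ have the law of $(X_2,X_3)$ conditioned on $X_1=W_{\ell-1}$. Then $W_0,\dots,W_\ell$ is a stationary simple random walk, and $(W_{\ell-1},W_\ell,Y)$ is distributed as $(X_1,X_2,X_3)$. Both
\[
W_0,\dots,W_{\ell-1},W_\ell\qquad\text{and}\qquad W_0,\dots,W_{\ell-1},Y
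\]
are Markov chains. All their transition probabilities are at most $\rho$. For the step to $Y$ this holds by the definition of completion. For the other steps it holds because non-isolated vertices of $\partial H$ have degree at least $\tau\ge1/\rho$.

Now keep only $(W_0,W_\ell,Y)$. Given this triple, sample two walks independently: let $U_0,\dots,U_\ell$ have the law of the first chain conditioned on its two ends being $W_0,W_\ell$, and let $U'_0,\dots,U'_\ell$ have the law of the second chain conditioned on its two ends being $W_0,Y$. Unconditionally, these walks are distributed as the two chains. Together with the edge $W_\ell Y$ they form a closed walk $Z$ of length $k$ in $\partial H$. Completing its $k$ pairs independently gives a random homomorphism $\phi\colon F\to H$. Set
\[
\xi=h_{13}-\log n-\Ent(Y\mid W_0,W_\ell).
\]

\begin{claim}\label{cl:entropy}
$\Ent(\phi)\ge\log(n^vq^k)-\xi$.
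\end{claim}

\begin{proof}
By conditional independence and the Markov property,
\begin{align*}
\Ent(Z)&=\Ent(W_0,W_\ell,Y)+\Ent(W_1,\dots,W_{\ell-1}\mid W_0,W_\ell)+\Ent(W_1,\dots,W_{\ell-1}\mid W_0,Y)\\
&=\Ent(Y\mid W_0,W_\ell)+\Ent(W_0,\dots,W_\ell)+\Ent(W_0,\dots,W_{\ell-1},Y)-\Ent(W_0,Y)\\
&=\Ent(Y\mid W_0,W_\ell)+(2\ell-1)h_{12}+h_{13}-(2\ell-2)h_1-\Ent(W_0,Y)\\
&\ge(2\ell-1)h_{12}+2h_{13}-k\log n-\xi,
\end{align*}
where the last line uses $h_1\le\log n$ and $\Ent(W_0,Y)\le2\log n$. Of the $k$ pairs of $Z$, there are $2\ell-1$ distributed as $(X_1,X_2)$, one as $(X_1,X_3)$ and one as $(X_2,X_3)$. Completing a pair distributed as $(X_i,X_j)$ adds entropy
\[
\mathbb E\log\big((r-2)!\,d_H(X_i,X_j)\big)\ge\Ent(X_1,\dots,X_r\mid X_i,X_j)=h-h_{ij}.
\]
Hence $\Ent(\phi)\ge kh-k\log n-\xi$, and the claim follows from~\eqref{eq:h}.
\end{proof}

\begin{claim}\label{cl:loss}
$\big((r-1)\ell-1\big)\xi\le\log(1/q)$.
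\end{claim}

\begin{proof}
We bound $\xi$ in two ways. First,
$\Ent(Y\mid W_0,W_\ell)\ge\Ent(Y\mid W_0,W_{\ell-1},W_\ell)=h_{123}-h_{12}$, so~\eqref{eq:h} gives
\begin{equation}\label{eq:first}
\xi\le\log(d/\tau).
\end{equation}

Second, put $g_j=\Ent(W_0,W_j)$. We have
\begin{align*}
\Ent(W_0,W_\ell,Y)&\ge\Ent(W_0,W_{\ell-1},W_\ell,Y)-\Ent(W_{\ell-1}\mid W_\ell,Y)\\
&=(g_{\ell-1}+h_{123}-h_1)-(h_{123}-h_{23})\ \ge\ g_{\ell-1}+h_{13}-\log n .
\end{align*}
Subtracting $g_\ell$ shows that $\xi\le g_\ell-g_{\ell-1}$. We now recall the standard argument that the increments of $g_j$ decrease. For $2\le j\le\ell$, stationarity and the Markov property give
\[
h_{12}-h_1-(g_j-g_{j-1})=\Ent(W_1\mid W_0,W_j)=\Ent(W_1\mid W_0,W_j,W_\ell)\le\Ent(W_1\mid W_0,W_\ell),
\]
with equality when $j=\ell$. So $g_j-g_{j-1}\ge g_\ell-g_{\ell-1}\ge\xi$ for all these $j$. Summing over $j$, we obtain
\begin{equation}\label{eq:second}
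(\ell-1)\xi\le g_\ell-g_1\le2\log n-\log(nd)=\log(n/d).
\end{equation}
Adding $r-2$ times~\eqref{eq:first} to $r-1$ times~\eqref{eq:second} gives
\[
\big((r-1)\ell-1\big)\xi\le\log\frac{n^{r-1}}{dD}\le\log\frac1q.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:inj}
Any two distinct vertices of $F$ have the same image under $\phi$ with probability at most $1/(qn)$.
\end{claim}

\begin{proof}
Two vertices of a common edge never have the same image, so assume that they share no edge. If one of them has degree one, condition on $Z$ and on the completions of all edges not containing it. This fixes the image of the other vertex, so the probability is at most $\rho$.

Otherwise both are positions of $Z$. Suppose that one of them is $U_i$ with $0<i<\ell$. Given the rest of $Z$, the law of $U_i$ depends only on $U_{i-1}$ and $U_{i+1}$, by the Markov property. So the probability is at most
\[
\mathbb E\max_y\Pr[U_i=y\mid U_{i-1},U_{i+1}]=\sum_{x,z}\max_y\Pr[(U_{i-1},U_i,U_{i+1})=(x,y,z)]\le n^2\cdot\frac1{nd}\cdot\rho .
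\]
The same calculation applies to $U'_i$. The only cases left are $W_0=W_\ell$ and $W_0=Y$, and each has probability at most $\rho$ by the bound on transition probabilities. In every case the claim follows from~\eqref{eq:rho}.
\end{proof}

Let $M$ be the number of injective homomorphisms $F\to H$, and let $\varepsilon$ be the probability that $\phi$ is not injective. Claim~\ref{cl:inj} gives $\varepsilon\le v^2/\log n$. For large $n$ this is less than $1$, so $M\ge1$. Conditioning on whether $\phi$ is injective, we get
\[
\Ent(\phi)\le1+\log M+\varepsilon v\log n\le1+\log M+v^3 .
\]
By Claims~\ref{cl:entropy} and~\ref{cl:loss}, it follows that
\[
M\ge2^{-1-v^3}\,n^v\,q^{\,k+\frac1{(r-1)\ell-1}}.
\]
Each copy of $F$ accounts for at most $v!$ injective homomorphisms, which proves the count. The bound on $s(F)$ follows by the tensor power argument in the proof of Theorem~\ref{thm:main}, because there $qn$ grows exponentially in $N$ while $\log n$ grows linearly.
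\end{proof}

\section{Conclusion}

\begin{itemize}
\item Theorem~\ref{thm:sharp} proves one half of the conjecture that $s(C^r_{2\ell+1})=\frac1{(r-1)\ell-1}$. The other half still rests on the assumption about high girth made in~\cite{DHNS}, and we do not prove it.

\item Lemma~\ref{lem:trace} is tight up to a constant factor. For $\tau\le m$, every edge of $K_{m,m,\tau}$ lies in at least $\tau$ triangles and the average degree is $\Theta(m)$. Every odd cycle meets the part of size $\tau$, so there are $O(\tau m^{k-1})$ cycles of length $k$. For this reason the proof of Theorem~\ref{thm:sharp} keeps track of codegrees larger than $D$.

\item In both theorems the factor $n^{-o(1)}$ of Theorem~\ref{thm:DHNS} becomes a fixed power of $\log n$, and this loss comes only from the harmonic sum in Lemma~\ref{lem:peel}. We do not know whether the bound of Theorem~\ref{thm:sharp} holds with $q=e(G)/n^r$ as soon as $e(G)$ exceeds a large constant times $n^{r-1}$.
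\end{itemize}

\end{document}
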